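\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\cT{{\mathcal T}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand\db{{\bar\partial}}
\newcommand\bw{{\textstyle\bigwedge}}

\title{The $\partial\db$-structures on six-dimensional solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the compact complex threefolds that satisfy the $\partial\db$-Lemma and are homotopy equivalent to a solvmanifold. No invariance of the complex structure is assumed. The non-K\"ahler ones are smooth families of two-dimensional tori over an elliptic curve, with an explicit period map. Each can be deformed through $\partial\db$-manifolds to a solvmanifold of splitting type, but some are not left-invariant for any presentation. We also determine when a deformation limit of these threefolds fails the Lemma, and we prove Popovici's conjecture on the Gauduchon cone for all of them.
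\end{abstract}

\maketitle

\section*{Introduction}

\noindent A compact complex manifold is a \emph{$\partial\db$-manifold} if every $d$-closed form of pure type which is $d$-, $\partial$- or $\db$-exact is $\partial\db$-exact. An important source of non-K\"ahler examples is given by \emph{solvmanifolds}, that is, quotients $\Gamma\backslash G$ of simply-connected solvable Lie groups by lattices. The examples of Kasuya \cite{Kas} carry a left-invariant complex structure of \emph{splitting type} on a group $G=\C^n\ltimes_\varphi\C^k$, where $\varphi$ is a diagonal action. We use this term for the quotient of such a group by any lattice, whether or not the lattice is a semi-direct product.

Angella and Kasuya \cite{AK} used the Nakamura manifold to show that a limit of $\partial\db$-manifolds can fail the Lemma. Angella, Otal, Ugarte and Villacampa \cite{AOUV} classified the six-dimensional Lie algebras with structures of splitting type and found a countable family of such limits. They also checked that the $\partial\db$-manifolds in their class are balanced, as a conjecture of Popovici \cite{Pop} predicts. Further cases are studied in \cite{FOU,CT,Catt}.

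All these works start from an invariant complex structure. In real dimension four this is no restriction, by a theorem of Hasegawa \cite{Has1}. In dimension six it is a serious one. The torus has non-K\"ahler complex structures, due to Blanchard and Sommese (see \cite{Cat}), and the Nakamura manifold has non-invariant deformations with non-Stein universal cover \cite{Nak,Has2}. A classification of all complex structures is unknown even on the six-torus.

Our objective is to find \emph{all} the complex structures that satisfy the $\partial\db$-Lemma on six-dimensional solvmanifolds, using only the homotopy type. For the torus this was done by Catanese \cite{Cat}, and we follow his idea of studying the Albanese map; see also \cite{COP}.

The paper is structured as follows. In Section~\ref{sec:alb} we prove that such a threefold is either a finite quotient of a torus, or its Albanese map is a submersion onto an elliptic curve with tori as fibres. The main difficulty is to exclude singular fibres without a K\"ahler metric. In Section~\ref{sec:class} we obtain the classification, Theorem~\ref{main}. The periods of the fibres turn out to be given by a bivector
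$$\sigma(z)=e^{cz}\sigma_++\sigma_0+e^{-cz}\sigma_- .$$
When $\sigma_\pm=0$ one recovers the structures of splitting type.

Section~\ref{sec:def} contains the consequences. Every $\partial\db$-structure is joined to one of splitting type by a path of $\partial\db$-structures (Theorem~\ref{path}). There are nevertheless $\partial\db$-structures which are not left-invariant (Theorem~\ref{noninv}); to our knowledge they are the first on a six-dimensional solvmanifold. A deformation limit of the non-K\"ahler examples fails the Lemma exactly when its Albanese curve lies in an explicit discrete set (Theorem~\ref{limits}). Thus the mechanism behind the examples of \cite{AK,AOUV} is the only one. Finally, Popovici's conjecture holds for all these threefolds (Corollary~\ref{cone}). We do not settle that conjecture for arbitrary manifolds, and our classification is limited to complex dimension three.

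\section{The Albanese map}\label{sec:alb}

\noindent In this section $X$ is a compact complex threefold homotopy equivalent to a solvmanifold $\Gamma\backslash G$. We use two standard results.

\smallskip
\noindent (A) \cite[5.21 and \S6]{DGMS} The $\partial\db$-Lemma holds if and only if the Fr\"olicher spectral sequence degenerates at $E_1$ and induces a Hodge decomposition. It implies formality.

\smallskip
\noindent (B) \cite[Proposition 2.9]{Cat} A compact complex $n$-fold with the integral cohomology ring of a torus and $n$ independent closed holomorphic $1$-forms is a complex torus.

\smallskip
A \emph{weight} of a representation is a character occurring in a composition series.

\subsection{Topological preliminaries}

Let $K$ be the kernel of $\Gamma\to\Lambda:=H_1(\Gamma,\Z)/\text{torsion}$.

\begin{lemma}\label{group}
We have $b_1(X)>0$, and $K$ is torsion-free nilpotent of rank $6-b_1(X)$. If $K$ is abelian, a non-trivial real weight of $\Lambda$ on $K\otimes\C$ of odd multiplicity takes only positive values.
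\end{lemma}

\begin{proof}
Let $N$ be the nilradical of $G$. By Mostow's theorem \cite{Mos}, $\Gamma\cap N$ is a lattice in $N$ and $\Gamma/(\Gamma\cap N)$ is a lattice in the vector group $G/N$. Hence $K\subset N$, and the first assertions follow. Since $\Gamma$ acts trivially on $(\Gamma\cap N)/K$, its non-trivial weights on $K\otimes\C$ and on the complexified Lie algebra of $N$ agree, with multiplicities. The latter are restrictions of weights of the connected group $G$, which are positive or come in conjugate pairs.
\end{proof}

Suppose now that $H^1(X,\C)$ is spanned by closed holomorphic forms and their conjugates, as happens on a $\partial\db$-manifold. Then $b_1(X)=2q$, and integration gives the Albanese map
$$\alpha\colon X\longrightarrow A=\C^q/\Lambda .$$
We also write $\alpha\colon Y\to\C^q$ for its pull-back. This map is proper, and $Y$ is aspherical with fundamental group $K$.

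\begin{lemma}\label{degree}
The map $\alpha$ is onto and has connected fibres. A regular fibre $F$ generates $H_{6-2q}(Y,\Z)\cong\Z$. In particular $\Lambda$ acts trivially on this group.
\end{lemma}

\begin{proof}
The Hochschild--Serre spectral sequence for $H_c^\bullet(Y,\Z)=H^\bullet(\Gamma,\Z[\Lambda])$ has terms $H^i_c(\C^q,H^j(K,\Z))$, which vanish for $i\ne2q$. So $\alpha^*$ is an isomorphism on $H^{2q}_c$. By Poincar\'e duality, $[F]$ is a generator, and hence $\alpha$ is onto. The base of the Stein factorization is irreducible, so all components of $F$ are homologous. There is therefore only one, and $\alpha_*\cO=\cO$.
\end{proof}

\begin{lemma}\label{noinv}
Let $X$ be a $\partial\db$-manifold with $q\le2$. Then $1$ is not a weight of $\Lambda$ on $H^1(K,\C)$. If $q=2$, all fibres of $\alpha$ are curves.
\end{lemma}

\begin{proof}
Let $\beta$ be a constant real $(1,1)$-form on $A$. Let $D$ be zero or, if $q=2$, an effective divisor mapped to a point. We claim that if $D$ and $\alpha^*\beta$ are cohomologous, then both vanish.

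Write $[D]=\alpha^*\beta+i\partial\db f$ as currents. Over $A\setminus\alpha(D)$ the function $f$ is pluriharmonic on the fibres, so $f=g\circ\alpha$ with $g$ continuous. If $Q$ is a local potential of $\beta$, then $g+Q$ is pluriharmonic at the regular values. It is then pluriharmonic off $\alpha(D)$ by continuity, and it extends across $\alpha(D)$ by Hartogs' theorem. Thus $\beta$ is exact. So $\beta=0$, $g$ is constant and $D=0$.

Non-zero holomorphic forms on $X$ are not exact. By the claim and the Hodge decomposition, $\alpha^*$ is injective on $H^2(A,\C)$. The transgression $H^1(K,\C)^\Lambda\to H^2(A,\C)$ is injective because $b_1(X)=2q$, and $\alpha^*$ kills its image. Hence $H^1(K,\C)^\Lambda=0$. As $\Lambda$ is abelian, $1$ is not a weight, and so
\begin{equation}\label{acyclic}
H^\bullet(\Lambda,H^1(K,\C))=0 .
\end{equation}
For $q=2$ it follows that a class in $H^2(X,\C)$ vanishing on $F$ comes from $A$. This applies to any divisor mapped to a point, which is zero by the claim.
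\end{proof}

\subsection{The case $b_1\ge4$}

\begin{proposition}\label{large}
If $X$ is a $\partial\db$-manifold with $b_1(X)\ge4$, then $X$ is a finite \'etale quotient of a complex torus.
\end{proposition}

\begin{proof}
If $q=3$, then $\Gamma=\Z^6$ and (B) applies. Let $q=2$, so that $K=\Z^2$. By Lemma~\ref{degree}, $F$ maps with degree one to a real $2$-torus, so its genus is positive.

Suppose the genus is at least two. The relative tricanonical map makes $X$ bimeromorphic to a space projective over $A$, hence to a K\"ahler manifold. A polycyclic K\"ahler group is virtually nilpotent \cite{AN}. So a finite cover of $X$ is a $\partial\db$-manifold homotopy equivalent to a nilmanifold. A formal nilmanifold is a torus \cite{Has0}, and (B) applies to this cover.

Suppose now that $F$ is elliptic, so that $H_1(F,\Z)=K$. With this marking, the period map is a holomorphic map from the regular values in $\C^2$ to the upper half-plane. It extends to $\C^2$ and is therefore constant. Thus $\Lambda$ acts on $K$ through a finite cyclic group $C$, which is non-trivial by Lemma~\ref{noinv}. Let $\alpha'\colon X'\to A'$ be the corresponding $C$-cover.

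By \eqref{acyclic}, the extension class of $\Gamma$ is torsion. So $\pi_1(X')$ is a central extension of $\Z^4$ by $\Z^2$ with torsion class, that is, $\pi_1(X')=\Z^6$. Choose $a\in H^1(X',\C)$, in a non-trivial eigenspace of $C$, whose restriction to $F$ is a non-zero class of type $(1,0)$. We show that the image of $a$ in $H^1(X',\cO)$ is zero. Then $a$ is represented by a third closed holomorphic $1$-form, and (B) concludes the proof.

Consider the exact sequence
$$0\to H^1(A',\cO)\to H^1(X',\cO)\to H^0(A',R^1\alpha'_*\cO).$$
The group $C$ acts trivially on the first term, and the image of $a$ in the last one vanishes generically. It suffices, then, to prove that $R^1\alpha'_*\cO$ is torsion-free.

The map $\alpha'$ is flat by Lemma~\ref{noinv}. Locally, the cohomology of its fibres is computed by a map of vector bundles $B^0\to B^1$. The function $1$ spans a subbundle of $B^0$, and we get a resolution
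$$0\to B^0/\cO\to B^1\to R^1\alpha'_*\cO\to0 .$$
The first map drops rank only where the fibre has $h^0(\cO)>1$. At a general point of a curve of critical values, a general transverse disc has smooth preimage. The fibres of a connected fibration of a smooth surface have $h^0(\cO)=1$ \cite[III.11]{BHPV}. So the rank drops only in codimension two, and the cokernel is torsion-free.
\end{proof}

\subsection{The case $b_1=2$}

The next result does not assume the $\partial\db$-Lemma, since we shall apply it to deformation limits. Its first step is the elementary case of the question of Bobadilla and Koll\'ar studied in \cite{LMW}.

\begin{proposition}\label{smooth}
Suppose that $b_1(X)=2$, that $X$ has a non-zero closed holomorphic $1$-form, and that $1$ is not a weight on $H^1(K,\C)$. Then $K\cong\Z^4$, and $\alpha$ is a submersion whose fibres are complex tori with first homology $K$.
\end{proposition}

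\begin{proof}
The form and its conjugate span $H^1(X,\C)$, so $\alpha$ is defined.

\emph{Step 1: there are no vanishing cycles.} For each critical value $p\in\C$, take a small disc $\Delta_p$ and a regular fibre $F_p$ over it. Then
$$H_\bullet(Y,F;\Z)\cong\bigoplus\nolimits_pH_\bullet(\alpha^{-1}(\Delta_p),F_p;\Z).$$
The left-hand side is finitely generated. By $\Lambda$-periodicity, every summand occurs infinitely often. So all summands vanish, and the inclusions $F_p\subset\alpha^{-1}(\Delta_p)\subset Y$ and $F\subset Y$ are integral homology equivalences.

\emph{Step 2: $K$ is abelian.} Let $\gamma\in\Gamma$ act on the four-dimensional Mal'cev algebra of $K$. It has determinant $1$ by Lemma~\ref{degree}, and determinant $\pm1$ on every rational subquotient. There are two non-abelian algebras to exclude.

If the only bracket is $[x,y]=u$, with a further central element $t$, let $d$ be the determinant of $\gamma$ modulo the centre. Let $b$ be its eigenvalue on the centre modulo $u$. Then $1=d^2b=b$.

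If $[x,y]=u$ and $[x,u]=t$, the flag $\langle t\rangle\subset\langle u,t\rangle\subset\langle y,u,t\rangle$ is characteristic. The eigenvalues are $a,b,ab,a^2b$, with $a,b=\pm1$, and again $b=1$.

In both cases $1$ is a weight on $H^1(K,\C)$, contrary to the hypothesis. So $K\cong\Z^4$. The surface $F$ now has the cohomology ring of a torus. Its first Betti number is even, so it is K\"ahler, and it is a torus by (B).

\emph{Step 3: there are no singular fibres.} Let $0$ be a critical value and $U=\alpha^{-1}(\Delta)$ for a small disc $\Delta$ around it. We regard $z=\alpha$ as a function on $U$. The manifold $U$ retracts onto the fibre $X_0$, and $H_4(U,\Z)$ is generated by $[F]=\sum m_i[X_{0,i}]$. Hence $X_0$ is irreducible and reduced. In particular $H^0(X_0,\cO)=\C$, and the sequence $0\to\cO\xrightarrow{z}\cO\to\cO_{X_0}\to0$ shows that $R^1\alpha_*\cO$ is torsion-free.

It follows that the kernel of
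$$H^1(U,\C)\otimes\cO_\Delta\longrightarrow R^1\alpha_*\cO$$
is a subbundle. It has rank two, because its fibre at a regular value is $H^{1,0}(F)$. Let $a_1,\dots,a_4$ be closed forms giving a basis of $H^1(U,\C)$, and let $s_j=\sum_ks_{jk}(z)[a_k]$, $j=1,2$, be a holomorphic frame of the kernel. Since $\Delta$ is Stein, there are smooth functions $f_j$ on $U$ such that
$$\varphi_j=\sum\nolimits_ks_{jk}(z)\,a_k-df_j$$
has type $(1,0)$. As $d\varphi_j$ is divisible by $dz$, the $(3,0)$-form $\Psi=dz\wedge\varphi_1\wedge\varphi_2$ is closed, hence holomorphic.

On a regular fibre, $\varphi_1$ and $\varphi_2$ restrict to independent holomorphic $1$-forms on a torus. So $\Psi$ has no zeros outside $X_0$. On the regular part of $X_0$, the form $\varphi_1\wedge\varphi_2$ agrees with a closed form on $U$ of class $s_1(0)\wedge s_2(0)\ne0$. By Step 1 and Poincar\'e duality on $F$, there is a closed $2$-form $b$ on $U$ with
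$$\int_{X_0}\varphi_1\wedge\varphi_2\wedge b\ne0 .$$
Since $X_0$ is reduced, $dz\neq0$ at its general point, and so $\Psi$ does not vanish identically along $X_0$. Since $X_0$ is irreducible, the zero divisor of $\Psi$ is empty. Therefore $dz$ has no zeros on $U$, and $0$ was not a critical value.
\end{proof}

\section{The classification}\label{sec:class}

\noindent Fix a lattice $\Lambda\subset\C$ and put $E=\C/\Lambda$. Let $K=\Z^4$, $V=K\otimes\C$, and let $\rho\colon\Lambda\to\mathrm{SL}(K)$ be a representation. We identify $\bw^4V$ with $\C$. A character $\psi$ of $\Lambda$ is \emph{resonant} if $\psi(l)=e^{al}$ for some $a\in\C$ and all $l\in\Lambda$. This means that the flat line bundle of $\psi$ on $E$ is holomorphically trivial. A non-trivial unitary character is never resonant.

Let $\Gamma$ be a group of affine maps $(z,x)\mapsto(z+l,\rho(l)x+t)$ of $\C\times V_\R$ which projects onto $\Lambda$ with kernel the translation group $K$. Let $\sigma\colon\C\to\bw^2V$ be a holomorphic map such that, for some unitary character $\eta$,
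\begin{equation}\label{sigma}
\sigma\wedge\sigma=0,\qquad \delta:=\sigma\wedge\bar\sigma\ \text{ has no zeros},\qquad \rho(l)\sigma(z)=\eta(l)\sigma(z+l).
\end{equation}
Then $\sigma(z)$ defines a plane $P_z\subset V$ with $V_\R\cong V/P_z$. This makes $\C\times V_\R$ a holomorphic vector bundle over $\C$, on which $\Gamma$ acts holomorphically. We denote the quotient by $X(\sigma)$.

We call $\rho$ \emph{hyperbolic} if it is semi-simple, with weights $\chi_+,\bar\chi_+,\chi_-,\bar\chi_-$ such that $|\chi_+\chi_-|=1$ and $\chi_+$ is not unitary. Then $V=V_+\oplus V_-$ over $\R$, and there is a unique $c\ne0$ with $|\chi_+(l)|^2=|e^{cl}|$ for all $l$.

The main result of the paper is the following.

\begin{theorem}\label{main}
Let $X$ be a compact complex threefold homotopy equivalent to a solvmanifold. Then $X$ satisfies the $\partial\db$-Lemma if and only if it is one of the following:
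\begin{enumerate}
\item[(i)] a finite \'etale quotient of a complex torus;
\item[(ii)] a manifold $X(\sigma)$, where $\rho$ is hyperbolic, none of the characters
\begin{equation}\label{five}
\chi_+,\quad\bar\chi_+,\quad\chi_-,\quad\bar\chi_-,\quad|\chi_+|^2
\end{equation}
is resonant, and
$$\sigma(z)=e^{cz}\sigma_++\sigma_0+e^{-cz}\sigma_-,\qquad \sigma_\pm\in\bw^2V_\pm,\quad\sigma_0\in V_+\otimes V_- .$$
\end{enumerate}
For $\sigma$ of this form, the conditions \eqref{sigma} read
\begin{gather}
\rho(l)\sigma_0=\eta(l)\sigma_0,\qquad\rho(l)\sigma_\pm=\eta(l)e^{\pm cl}\sigma_\pm,\label{eq1}\\
\sigma_0\wedge\sigma_0=-2\,\sigma_+\wedge\sigma_-,\qquad|\sigma_0\wedge\sigma_0|<|\sigma_0\wedge\bar\sigma_0|.\label{eq2}
\end{gather}
\end{theorem}

The manifolds in (ii) are not K\"ahler, since $\Gamma$ is not virtually nilpotent \cite{AN}.

\subsection{The $\partial\db$-Lemma for families of tori}

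Let $\alpha\colon X\to E$ be any smooth family of two-dimensional complex tori whose monodromy $\rho$ does not have the weight $1$. Then $b_1(X)=2$. Let $\cV$ be the flat bundle of $\rho$. Let $\cP\subset\cV$ be the holomorphic subbundle formed by the $(0,1)$-spaces $P_z$ of the fibres, and put $\cT=\cV/\cP$. Then
$$R^q\alpha_*\Omega^p_{X/E}=\bw^p\cT^*\otimes\bw^q\cP^*,\qquad K_X=\alpha^*\det\cT^* .$$

We use the following consequences of Atiyah's classification \cite{Ati}. The bundle $\cV$ is a direct sum of bundles of the form (line bundle of degree zero)$\,\otimes\,$(iterated extension of $\cO$). Its subbundles have degree $\le0$. Those of degree zero, and the corresponding quotients, are of the same kind and are compatible with the grouping of summands by their line bundle. Such a bundle has non-zero cohomology if and only if $\cO$ is a composition factor, and $h^0=h^1$ is at most the multiplicity of $\cO$.

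Let $W\subset\bw^2V^*$ be the sum of the generalized weight spaces with resonant weights. For splitting type, the next criterion is a form of Kasuya's condition on characters \cite{Kas}.

\begin{proposition}\label{criterion}
The manifold $X$ satisfies the $\partial\db$-Lemma if and only if
\begin{enumerate}
\item[(a)] $\deg\cP=0$ and no weight of $V$ is resonant, and
\item[(b)] $\Lambda$ acts trivially on $W$.
\end{enumerate}
In that case $X\cong X(\sigma)$ for some $\sigma$ satisfying \eqref{sigma}, and $P_z$ is constant if $\eta=1$.
\end{proposition}

\begin{proof}
\emph{Condition} (a) \emph{gives the model.} The family is a torsor under $\cT/K$, where $K$ denotes the local system. By (a), $H^1(E,\cT)=0$, so the torsor is determined by its class in $H^2(E,K)$. Since $H^2(E,V_\R)=0$, this class comes from $H^1(E,V_\R/K)$. Hence $X=\Gamma\backslash(\C\times V_\R)$ with $\Gamma$ as above. The line bundle $\det\cP$ has degree zero, so it is unitary flat. A trivialization gives $\sigma$, and $\eta=1$ exactly when $\det\cP$ is trivial.

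In this model, a smooth section $w$ of $\bw^2\cV^*$ is a $2$-form on $X$. Its type is its type on the fibres, and
$$dw=dz\wedge\partial_zw+d\bar z\wedge\partial_{\bar z}w .$$

\emph{Sufficiency.} Assume (a) and (b), and let $I=(\bw^\bullet V^*)^\Lambda=\C\oplus W\oplus\bw^4V^*$. The multiplicity of $\cO$ in $\bw^\bullet\cV^*$ is $\dim I$. Filtering $\Omega^p_X$ by the degree in $dz$ and using the Leray spectral sequence, we get
$$\sum h^{p,q}(X)\le4\dim I .$$
The space $\bw^\bullet\langle dz,d\bar z\rangle\otimes I$ consists of closed forms, and the Poincar\'e pairing is non-degenerate on it. So it injects into de Rham cohomology. By Fr\"olicher's inequality it is the whole cohomology, and the spectral sequence degenerates at $E_1$.

The real space $W$ is spanned by forms of pure type. Indeed, if $\eta\ne1$, its elements project to zero in the non-trivial bundle $\det\cP^*$, so they have type $(1,1)$. If $\eta=1$, then $\det\cT^*$ is a trivial subbundle of $W\otimes\cO$, so $P_z$ is constant. Thus $F^pH^k+\bar F^{k-p+1}H^k=H^k$ for all $p,k$, and these sums are direct by Poincar\'e duality. Now (A) applies.

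\emph{Necessity of} (a). We have $h^{1,0}=h^{0,1}=1$. The Leray spectral sequence gives $H^0(E,\cP^*)=0$, so $\deg\cP^*\le0$ and $\deg\cP=0$. A non-zero section of $\cT^*$ cannot lift to a holomorphic $1$-form on $X$, since $h^{1,0}=1$. Its obstruction is then a non-zero element of $H^1(X,\alpha^*\Omega^1_E)=\C\,[dz\wedge d\bar z]$ which dies in $H^1(X,\Omega^1_X)$. This would make $i\,dz\wedge d\bar z$ a $\db$-exact, hence $\partial\db$-exact, form, against the maximum principle. So $H^0(E,\cT^*)=0$ as well, and $\cO$ is not a composition factor of $\cV$.

\emph{Necessity of} (b). If $\eta=1$, then $h^{2,0}=h^{0,2}\ge h^0(\det\cP^*)=1$. A non-zero holomorphic $2$-form is closed, and it does not vanish on all fibres because $H^0(E,\cT^*)=0$. Its class is a fixed element of $\bw^2V^*$ of type $(2,0)$ for all $z$. So $P_z$ is constant, and the $(2,0)$ and $(0,2)$ lines are fixed by $\Lambda$. In this case let $W'$ be the $(1,1)$-part of $W$. If $\eta\ne1$, let $W'=W$.

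In both cases, for the Hodge filtration $F_z^\bullet$ of each fibre,
$$W'\subset F^1_z,\qquad W'\cap F^2_z=0 .$$
For $\eta\ne1$ this holds because $\det\cP^*$ and $\det\cT^*$ are non-trivial. Let $\cW'$ be the flat bundle of $W'$.

We claim that every holomorphic section $w$ of $\cW'$ is constant. The $3$-form $dw=dz\wedge\partial_zw$ has holomorphic degree at least two. By $E_1$-degeneration there is a $(2,0)$-form $u$ with $d(w+u)=0$. The fibre class of $w+u$ is an invariant element $w_0\in W$, and $w(z)-w_0\in F^2_z$. So $w(z)$ is the $W'$-component of $w_0$, which proves the claim.

An eigenvector $w_0\in W'$ of weight $e^{al}$ gives the section $e^{az}w_0$, so $a=0$. Thus $\Lambda$ acts unipotently on $W'$, which is therefore real and of type $(1,1)$. Suppose the action is non-trivial. Then some $w\in W'$ is sent by $l$ to $w+lp+\bar lq$, with $p,q$ invariant and not both zero. After conjugation we may assume $p\ne0$. The form
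$$dz\wedge p=\partial(w+zp+\bar zq)$$
is closed and $\partial$-exact, hence $d$-exact. Average a primitive along the fibres and take its component in $\cW'$. This gives a section $w'$ with $dw'=dz\wedge p$, which is holomorphic and non-constant. This contradicts the claim.
\end{proof}

\subsection{The period map}

We shall use that a non-trivial \emph{real} unipotent local system of rank two on $E$ is holomorphically non-split. This holds because a non-zero real class in $H^1(E,\C)$ has non-zero $(0,1)$-part.

\begin{proposition}\label{periods}
Let $X(\sigma)$ be a $\partial\db$-manifold such that $1$ is not a weight of $\rho$ and every real weight of odd multiplicity is positive. Then either $\rho$ has finite image and $P_z$ is constant, or $\rho$ is hyperbolic and $\sigma$ has the form in Theorem~\ref{main}.
\end{proposition}

\begin{proof}
\emph{Case 1: all weights are unitary.} Distinct weights give non-isomorphic line bundles. So $\cP=\bigoplus\cP_\chi$ along the generalized weight spaces $V_\chi$, and $\dim V_\chi$ is even when $\chi$ is real.

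Suppose that $\rho$ is not semi-simple on $V_\chi$. If $\chi$ is not real, or if $\dim V_\chi=4$, then $\Lambda$ acts unipotently and non-trivially on $V_\chi\wedge V_{\bar\chi}$. This contradicts Proposition~\ref{criterion}(b), since $\bw^2V\cong\bw^2V^*$. If $\chi$ is real and $\dim V_\chi=2$, the only line subbundle of degree zero in $\cV_\chi$ is the real flat one. This contradicts $P_z\cap\bar P_z=0$.

So $\rho$ is semi-simple, and it has finite image by Kronecker's theorem. Up to a twist, each $\cP_\chi$ is a subbundle of degree zero of a trivial bundle, so it is constant.

\emph{Case 2: some weight is not unitary.} The component of $\sigma$ in the generalized $\psi$-weight space of $\bw^2V$ is zero unless $\psi(l)=\eta(l)e^{c_\psi l}$ for some $c_\psi\in\C$. It then equals $e^{c_\psi z}\sigma_\psi(z)$, where $\sigma_\psi$ has polynomial growth and so is a polynomial.

We first show that all real weights have even multiplicity. This is clear if $\eta=1$, since $\rho$ then commutes with a complex structure. Let $\eta\ne1$. The product $\sigma_\psi\wedge\bar\sigma_{\psi'}$ vanishes unless $\psi\bar\psi'=1$, which forces $c_{\psi'}=-c_\psi$. So the periodic function $\delta$ is a sum of polynomials times the distinct characters $e^{2i\operatorname{Im}(c_\psi z)}$. These polynomials must be constant, and the mean value of $\delta$ is $\sigma_\eta\wedge\bar\sigma_\eta$. It is non-zero because $\delta$ is real and has no zeros. Hence the weights of $V$ can be listed so that
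$$\chi_1\chi_2=\eta,\qquad\chi_3\chi_4=\bar\eta .$$
Suppose, by symmetry, that $\chi_1$ is real of odd multiplicity, hence positive. Then $\chi_2=\eta/\chi_1$ is not positive, so it is non-real or has even multiplicity. We may thus assume $\chi_3=\bar\chi_2$. This gives $\chi_4=\chi_1$, so $\chi_1$ has multiplicity two, a contradiction.

The weights are therefore $\chi_\pm,\bar\chi_\pm$, and $V=V_+\oplus V_-$. The weights of $V_+\otimes V_-$ are unitary, and $\bw^2V_\pm$ has weight $|\chi_+|^{\pm2}$. Hence
$$\sigma=e^{cz}\sigma_++\sigma_0(z)+e^{-cz}\sigma_-,$$
with $\sigma_\pm$ constant and $\sigma_0$ a polynomial. The equation $\sigma\wedge\sigma=0$ is the equality in \eqref{eq2}. Moreover
\begin{equation}\label{delta}
\delta(z)=\sigma_0\wedge\bar\sigma_0+2\operatorname{Re}\big(e^{2i\operatorname{Im}(cz)}\sigma_+\wedge\bar\sigma_-\big),
\end{equation}
where the first term is a periodic polynomial, hence constant. Since $|\sigma_+\wedge\bar\sigma_-|=|\sigma_+\wedge\sigma_-|$, the function $\delta$ has no zeros exactly when the inequality in \eqref{eq2} holds. If $\sigma_0=x+iy$, this inequality reads
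$$(x\wedge y)^2<(x\wedge x)(y\wedge y).$$
It says that $x$ and $y$ span a plane on which the wedge product is definite.

It remains to prove semi-simplicity. Suppose it fails, say on $V_+$. Then $\chi_+$ is a real weight of multiplicity two. Its values are algebraic units, not all rational, so it has a Galois conjugate of multiplicity two. Hence $\chi_-$ is real as well, and $\eta=\chi_+\chi_-$. Choose real eigenvectors $k_\pm\in V_\pm$. After twisting by $\eta^{-1}$, the bundle of $V_+\otimes(V_-/\C k_-)$ is a non-split extension of $\cO$ by $\cO$. The image of $\sigma_0$ in it must lie in the subbundle, that is, $\sigma_0\wedge k_+\wedge k_-=0$. But on the orthogonal of $k_+\wedge k_-$ in $V_+\otimes V_-$, the wedge product has signature $(1,1)$ modulo its kernel. So there is no definite plane, a contradiction.

Thus $\rho$ is hyperbolic. The polynomial $\sigma_0$ is now periodic, hence constant, and \eqref{eq1} follows from \eqref{sigma}.
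\end{proof}

\noindent\emph{Proof of Theorem~\ref{main}.}
For hyperbolic $\rho$ and $\deg\cP=0$, conditions (a) and (b) of Proposition~\ref{criterion} say exactly that the characters \eqref{five} are not resonant. So the manifolds in (ii) satisfy the $\partial\db$-Lemma, and those in (i) are K\"ahler.

Conversely, let $X$ be a $\partial\db$-manifold. Then $b_1(X)$ is even and positive. If $b_1(X)\ge4$, Proposition~\ref{large} gives (i). If $b_1(X)=2$, then $X\cong X(\sigma)$ by Lemma~\ref{noinv} and Propositions~\ref{smooth} and~\ref{criterion}. By Lemma~\ref{group}, Proposition~\ref{periods} applies. Its first alternative gives (i), and its second gives (ii).
\hfill$\Box$

\section{Deformations and Hermitian geometry}\label{sec:def}

\subsection{Deformation to splitting type}

\begin{theorem}\label{path}
Every $\partial\db$-threefold homotopy equivalent to a solvmanifold is joined, by a path of complex structures satisfying the $\partial\db$-Lemma, to a solvmanifold of splitting type. Its universal cover is $\C^3$.
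\end{theorem}

\begin{proof}
In case (i), $\Gamma$ acts affinely on $\C^3=\C^q\oplus\C^{3-q}$, with finite linear part which is trivial on the Albanese factor $\C^q$. The group $K$ acts freely and cocompactly on $\C^{3-q}$. Being nilpotent, it acts by translations. So the linear part is a diagonalizable representation of $\Lambda$. Real-linear logarithms of its weights extend it to a diagonal action $\varphi$ of $\C^q$. Then $\Gamma$ is a lattice in $\C^q\ltimes_\varphi\C^{3-q}$, and $X$ is itself of splitting type.

The same construction applies in case (ii) when $\sigma_\pm=0$, because $\rho$ is then diagonal on the fixed space $V/P_z$. We reduce to this case by varying $\sigma$, which does not affect the characters \eqref{five}.

If $\sigma_+\wedge\sigma_-=0$, replace $\sigma_\pm$ by $t\sigma_\pm$ and let $t$ go to $0$. Otherwise \eqref{eq1} gives $\eta^2=1$, so the $\eta$-weight space is real. After multiplying $\sigma$ by a constant, $\sigma_0=x+iy$ with $x\wedge y=0$. Replace $y$ by $ty$, moving $t>0$ until $x\wedge x=t^2\,y\wedge y$, and rescale $\sigma_-$ to preserve the equality in \eqref{eq2}. The inequality persists, because the plane spanned by $x$ and $y$ does not change. At the end $\sigma_-=0$, and we are in the previous case.

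Finally, the universal cover of $X(\sigma)$ is a holomorphic vector bundle over $\C$, which is trivial.
\end{proof}

\begin{remark}
Suppose that $\chi_\pm$ are real and $\chi_+\chi_-=1$, as for the Nakamura manifolds in \cite[\S3]{AOUV}. Then \eqref{eq1} gives $\eta=1$, and $\sigma_\pm=0$ because $|\chi_+|^2$ is not resonant. So on these manifolds \emph{every} $\partial\db$-structure is of splitting type.
\end{remark}

\subsection{Structures which are not left-invariant}

\begin{theorem}\label{noninv}
If $\sigma_+\wedge\sigma_-\ne0$, then $X(\sigma)$ is not biholomorphic to any solvmanifold with a left-invariant complex structure. There is a holomorphic family $\{X_s\}_{|s|<1}$ of $\partial\db$-threefolds such that $X_0$ is of splitting type and $X_s$ has this property for all $s\ne0$.
\end{theorem}

\begin{proof}
Contract $\sigma(z)$ with the constant volume form of $V$ and wedge with $dz$. This gives a holomorphic $3$-form, defined up to a unitary character, and hence a Ricci-flat volume form $\mu$ on $X(\sigma)$. Its push-forward $\alpha_*\mu$ is a constant multiple of $\delta(z)\,i\,dz\wedge d\bar z$. By \eqref{delta}, $\delta$ is not constant.

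Suppose $X(\sigma)=\Gamma'\backslash G'$ with a left-invariant structure. We use symmetrization, the averaging operator onto invariant forms, which commutes with $\partial$ and $\db$. The Ricci form of the invariant volume is invariant and $\partial\db$-exact, so it is zero. Thus $\mu$ is invariant.

There is a non-zero closed invariant real $1$-form, and it is cohomologous to $\operatorname{Re}(a\,dz)$ for some $a\in\C$. So the symmetrization of $dz$ is a non-zero closed $(1,0)$-form, hence a multiple of $dz$. Thus $dz$ is invariant, and $\alpha$ is induced by a homomorphism $G'\to\C$. Then $\alpha_*\mu$ is translation-invariant, a contradiction.

For the example, put $\lambda=(1+\sqrt5)/2$ and let $\Lambda$ be generated by
$$l_1=2\log\lambda+\pi i,\qquad l_2=2\pi i .$$
Let $B=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, $\rho(l_1)=B\oplus B$, $\rho(l_2)=1$ and $\Gamma=K\rtimes\Lambda$. Then $\chi_+(l_1)=\lambda$, $\chi_-(l_1)=-1/\lambda$ and $c=1$. The character $\eta=\chi_+\chi_-$ has order two, and $\chi_+(l)^2=\eta(l)e^l$. So $\chi_+^{2}=\chi_-^{-2}$ is not resonant, and neither are $\chi_\pm$.

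Take bases $u,\bar u$ of $V_+$ and $v,\bar v$ of $V_-$, and set
$$\sigma_s(z)=(u+se^{-z}\bar v)\wedge(v+se^{z}\bar u).$$
This satisfies \eqref{eq1}, and $\delta$ is a non-zero multiple of $\big|1-|s|^2e^{2i\operatorname{Im}z}\big|^2$. For $|s|<1$, the manifolds $X_s=X(\sigma_s)$ are as required.
\end{proof}

It is shown in \cite[\S3]{AOUV} that being of splitting type is not stable under deformations. Theorem~\ref{noninv} shows that neither this property nor left-invariance is stable within $\partial\db$-manifolds.

\begin{remark}
Theorem~\ref{path} needs $\Gamma$ to be a lattice in a simply-connected solvable group. Keep $\Lambda$ and $\eta$ as above, but take $\rho(l_1)=B\oplus B^5$ and $\rho(l_2)=1$. Let $e_1,\dots,e_4$ be real eigenvectors for $\lambda,-\lambda^{-1},\lambda^5,-\lambda^{-5}$, write $e_{jk}=e_j\wedge e_k$, and put
$$\sigma=\sqrt2\,(e_{12}+e_{34})+i(e^{3z}e_{13}-e^{-3z}e_{24})+i(e^{-2z}e_{14}+e^{2z}e_{23}).$$
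Then \eqref{sigma} holds, with $\delta$ proportional to $2+\cos(6\operatorname{Im}z)+\cos(4\operatorname{Im}z)>0$. The weights of $\bw^2V$, and the squares of the weights of $V$, have the form $\eta(l)e^{kl}$, so none is resonant. By Proposition~\ref{criterion}, $X(\sigma)$ is a $\partial\db$-manifold. Its monodromy has simple real eigenvalues, so it commutes with no complex structure on $V_\R$.
\end{remark}

\subsection{The $\partial\db$-Lemma under deformation limits}

\begin{theorem}\label{limits}
Let $\{X_t\}$ be a holomorphic family of compact complex threefolds over a disc. Suppose that for $t\ne0$ the fibre $X_t$ is a non-K\"ahler $\partial\db$-manifold homotopy equivalent to a solvmanifold. Then $X_0$ is a smooth family of tori over an elliptic curve $E_0$. It fails the $\partial\db$-Lemma if and only if one of the characters \eqref{five} is resonant for $E_0$. For a given monodromy, this happens for a discrete set of moduli of $E_0$ in the upper half-plane.
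\end{theorem}

\begin{proof}
By Theorem~\ref{main}, $b_1=2$, $K=\Z^4$, the monodromy is hyperbolic, and $c_1=0$ in real cohomology. These properties pass to $X_0$. Closed holomorphic $1$-forms of $L^2$-norm one on $X_t$ subconverge, by Montel's theorem, to a non-zero closed holomorphic form on $X_0$. So Proposition~\ref{smooth} applies.

The map $\alpha^*$ is injective on $H^2(E_0,\R)$, since $H^1(K,\C)^\Lambda=0$. From $c_1(X_0)=\alpha^*c_1(\cT)$ we get $\deg\cP=0$. The criterion now follows from Proposition~\ref{criterion}.

Finally, write $\Lambda=\Z+\tau\Z$. Each character $\psi$ in \eqref{five} is non-unitary. If it is resonant, then $a\neq0$ and $a\tau$ are logarithms of the values of $\psi$ on the two generators. Their real parts are prescribed, so $a$ is bounded when $\tau$ stays in a compact set. This leaves finitely many $\tau$ in that set.
\end{proof}

\subsection{Balanced metrics}

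Popovici's conjecture \cite{Pop} states that, on a $\partial\db$-manifold of dimension $n$, the Aeppli class of $\omega^{n-1}$ for any Gauduchon metric $\omega$ contains the $(n-1)$-st power of a balanced metric.

\begin{corollary}\label{cone}
Popovici's conjecture holds for every $\partial\db$-threefold homotopy equivalent to a solvmanifold. In particular, all of them are balanced.
\end{corollary}

\begin{proof}
In case (i), average $\omega^2$ over the translations of the covering torus.

In case (ii), let $\omega_E=i\,dz\wedge d\bar z$, and let $\nu$ be the constant volume form of the fibres. By the proof of Proposition~\ref{criterion}, a real $(2,2)$-class has the form $a\nu+\omega_E\wedge w$, with $w$ in the space $W^{1,1}_\R$ of real $(1,1)$-elements of $W$. For a Gauduchon class, pairing with $\omega_E$ shows that $a>0$.

Let $H$ be a smooth section of $\bw^2\cV^*$ which is a positive $(1,1)$-form on each fibre. Then $a\nu+\omega_E\wedge H$ is closed and positive, so it is the square of a balanced metric. The classes of the forms $\omega_E\wedge H$ make up a convex cone in $\omega_E\wedge W^{1,1}_\R$, and it suffices to show that this cone is the whole space.

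If it is not, some non-zero $w\in W^{1,1}_\R$ satisfies $\int_X\omega_E\wedge H\wedge w\ge0$ for all $H$. So $w$ is semi-positive on every fibre. It then polarizes the complex structures induced on $V_\R/\ker w$. The resulting holomorphic map from $\C$ to the Siegel upper half-space is constant. Hence $\rho$ is unitary on $V_\R/\ker w\neq0$, which is impossible because $\rho$ is hyperbolic.
\end{proof}

\end{document}
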